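# Which braid moves are silting mutations?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buan, Reiten and Thomas proved that, over a hereditary algebra, the braid moves $\sigma_1,\sigma_2,\dots,\sigma_{n-1}$ on an exceptional sequence become successive silting mutations once its terms are suitably shifted. We determine all finite connected configurations of braid moves with this property. We also determine all braid orbits, in any Ext-finite triangulated category, on which their lifting theorem holds. As an application, every silting object on a del Pezzo surface comes from a full exceptional sequence, and any two are connected by irreducible mutations.

## 1. Introduction

### Definitions

Let $\mathcal T$ be a Krull–Schmidt triangulated category over a field $\Bbbk$. Write $\operatorname{Hom}^d(X,Y)=\operatorname{Hom}(X,Y[d])$, and assume that $\operatorname{Hom}^*(X,Y)=\bigoplus_d\operatorname{Hom}^d(X,Y)$ is always finite dimensional.

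An object $E$ is *exceptional* if $\operatorname{Hom}^*(E,E)$ is a division ring concentrated in degree $0$. A sequence $\mathcal E=(E_1,\dots,E_n)$ of such objects is *exceptional* if $\operatorname{Hom}^*(E_j,E_i)=0$ for $i<j$. It is *full* if it generates $\mathcal T$. A *placement* of $\mathcal E$ is a sequence $(E_1[t_1],\dots,E_n[t_n])$.

An exceptional pair $(X,Y)$ has a *mutation triangle*
$$X\to \bigoplus_d Y[d]^{r_d}\to R_YX\to X[1],\qquad r_d=\dim_{\operatorname{End}Y}\operatorname{Hom}^d(X,Y),\tag{1}$$
whose first map is a minimal left $\operatorname{thick}(Y)$-approximation. The operator $\sigma_i$ replaces $(E_i,E_{i+1})$ by $(E_{i+1},R_{E_{i+1}}E_i)$. This defines a right action of the braid group $\mathrm{Br}_n$ on isomorphism classes of exceptional sequences [Bo].

An exceptional sequence is *silting* if $\operatorname{Hom}^{>0}$ vanishes between all its terms. Its sum is then a silting object in the thick subcategory it generates.

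Let $M\oplus X$ be a basic silting object with $X$ indecomposable. A minimal left $\operatorname{add}M$-approximation of $X$ gives an *exchange triangle* $X\to M'\to X^*\to X[1]$. The silting object $M\oplus X^*$ is the *irreducible left mutation* at $X$ [BRT, AI]. These mutations are the edges of the *silting graph*.

A *pattern* is a finite connected subgraph $\Gamma$ of the Cayley graph of $\mathrm{Br}_n$, whose arrows are $b\to b\sigma_i$. An exceptional sequence $\mathcal F$ *realizes* $\Gamma$ if:

- $\mathcal Fb$ is silting for every vertex $b$ of $\Gamma$;
- the mutation triangle along every arrow of $\Gamma$ is an exchange triangle.

We say that $\Gamma$ *lifts at* $\mathcal E$ if some placement of $\mathcal E$ realizes it.

### Previous results

For a finite dimensional hereditary algebra $\Lambda$, put
$$\mathcal S_m=\operatorname{mod}\Lambda\vee\dots\vee(\operatorname{mod}\Lambda)[m-1]\vee\Lambda[m].$$
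In our language, the main theorem of Buan, Reiten and Thomas reads as follows.

**Theorem** [BRT, Theorem 4.1]. *The path $1\to\sigma_1\to\sigma_1\sigma_2\to\dots\to\sigma_1\cdots\sigma_{n-1}$ lifts at every full exceptional sequence in $D^b(\Lambda)$, with all objects in $\mathcal S_{n-1}$.*

The vertices of this path give the $n$ completions of an almost complete exceptional sequence. They also show that the pattern $\sigma_1\leftarrow 1\to\sigma_2$ need not lift [BRT, §3.2].

There are several later comparisons of the two kinds of mutation.

- Aihara and Iyama [AI, §3] relate braid moves to iterated silting mutations. They prove that the silting graph is connected for hereditary and canonical algebras, and ask for which algebras this holds [AI, Question 1.1].
- Casals and Christ [CC] give sufficient conditions for a single braid move to induce a mutation of an associated simple-minded collection.
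- On del Pezzo surfaces, Bridgeland and Stern [BS] express tilts of geometric helices through braid moves. Bousseau [Bou] and Nordskova and Van den Bergh [NV] connect all geometric helices by tilts and elementary operations.

To my knowledge, the theorem above has not been extended to other patterns or beyond hereditary algebras.

### New results

Call an exceptional sequence $\mathcal E$ *pure* if, in every sequence of its braid orbit, $\operatorname{Hom}^*$ between any two terms is concentrated in at most one degree. The following sequences are pure:

- all exceptional sequences in the derived category of an Ext-finite hereditary abelian category (see §2);
- all exceptional sequences on a del Pezzo surface [KO, Proposition 2.10, Corollary 2.11];
- the sequence $(\mathcal O,\dots,\mathcal O(d))$ on $\mathbb P^d$, all of whose mutations are strong [Bo, BP].

For $\mathbf k=(k_1,\dots,k_{n-1})\in\mathbb Z_{\ge0}^{n-1}$, the *box* $\Box(\mathbf k)$ is the pattern with vertices
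$$\sigma^{\mathbf c}=\sigma_1^{c_1}\cdots\sigma_{n-1}^{c_{n-1}},\qquad 0\le c_i\le k_i,\qquad c_{i+1}>0\Rightarrow c_i=k_i.$$
Its arrows raise one coordinate by $1$. If all $k_i$ are positive, it is the path spelling $\sigma_1^{k_1}\cdots\sigma_{n-1}^{k_{n-1}}$, which we call a *staircase*. In general it is a product of staircases acting on disjoint blocks of positions. The path of [BRT] is $\Box(1,\dots,1)$.

**Theorem A.** *For a pattern $\Gamma$ in $\mathrm{Br}_n$, the following are equivalent.*

1. *$\Gamma$ is contained in a left translate of a box.*
2. *$\Gamma$ lifts at every pure exceptional sequence of length $n$, in every $\mathcal T$.*
3. *$\Gamma$ lifts at every full exceptional sequence in $D^b(\Bbbk Q)$, for every acyclic quiver $Q$ with $n$ vertices.*

In particular, the path spelling a freely reduced word that involves every generator always lifts if and only if the word or its inverse is $\sigma_1^{k_1}\cdots\sigma_{n-1}^{k_{n-1}}$ with all $k_i\geq1$.

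For odd exponents we also extend the degree bound. Taking all $k_i=1$ recovers [BRT, Theorem 4.1].

**Theorem B.** *Let $\Lambda$ be hereditary, let all $k_i$ be odd, and put $m=\sum_i(k_i+1)/2$. Then $\Box(\mathbf k)$ lifts at every full exceptional sequence in $D^b(\Lambda)$, with all objects in $\mathcal S_m$. No smaller $m$ works for all $\Lambda$.*

The purity hypothesis cannot be weakened. It also characterizes when silting mutations can be performed by braid moves.

**Theorem C.** *For a full exceptional sequence $\mathcal E$ in $\mathcal T$, the following are equivalent.*

1. *$\mathcal E$ is pure.*
2. *Every box lifts at every sequence in the orbit of $\mathcal E$.*
3. *$\Box(1,\dots,1)$ lifts at every sequence in the orbit of $\mathcal E$.*
4. *The sums of the silting placements of sequences in the orbit of $\mathcal E$ form a connected component of the silting graph.*

**Theorem D.** *Let $S$ be a smooth complex del Pezzo surface. Every basic silting object in $D^b(\operatorname{coh}S)$ is the sum of a full exceptional sequence, and the silting graph is connected.*

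This answers the question of Aihara and Iyama for all algebras derived equivalent to a del Pezzo surface, including the Beilinson algebra of $\mathbb P^2$. It was known that rigid vector bundles on $S$ are sums of exceptional bundles [KO, Theorem 5.2]. Theorem D treats arbitrary silting complexes.

## 2. Preliminaries

Two objects are *orthogonal* if $\operatorname{Hom}^*$ vanishes between them in both directions. Swapping orthogonal neighbours is a braid move, up to a shift. Any subsequence can be brought to the front of a sequence by mutating the omitted terms to the right. Hence purity is inherited by placements, mutations, orthogonal swaps and subsequences.

We recall why sequences in hereditary categories are pure (compare [BRT, Lemma 1.1] and [AI, §3]). Exceptional objects are shifts of objects of the abelian category. For an exceptional pair $(X,Y)$ in that category, a nonzero map $X\to Y$ is epic or monic [HR, Lemma 4.1]. Then $\operatorname{Ext}^1(X,Y)$ is a quotient of $\operatorname{Ext}^1(X,X)$ or of $\operatorname{Ext}^1(Y,Y)$, so it vanishes.

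Call an exceptional pair $(X,Y)$ *tight* if $\operatorname{Hom}^d(X,Y)=0$ for all $d\ne0$. Orthogonal pairs are tight. Applying $\operatorname{Hom}^*(Y,-)$ to (1) shows that $(X,Y)$ is tight, or orthogonal, exactly when $(Y,R_YX)$ is.

**Lemma 2.1.** *A sequence $\mathcal F$ realizes $\Gamma$ if and only if $\mathcal Fb$ is silting for every vertex $b$ and the pair mutated along every arrow is tight.*

*Proof.* If (1) is an exchange triangle, its middle term contains no nonzero shift $Y[d]$ with $d\neq0$. So the pair is tight.

Conversely, suppose that the pair is tight and the mutated sequence is silting. Let $M$ be the sum of the terms other than $X$. Then $\operatorname{Hom}^1(R_YX,M)=0$, so the left minimal map $X\to Y^{r_0}$ is a left $\operatorname{add}M$-approximation. ∎

## 3. Phase functions

A *phase function* on $\mathcal E$ is a real function $\phi$ on the shifts of its terms such that $\phi(X[1])=\phi(X)+1$ and
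$$X\not\cong Y,\quad \operatorname{Hom}(X,Y)\ne0\quad\Longrightarrow\quad 0<\phi(Y)-\phi(X)<1.$$
Such a function satisfies
$$\phi(X)\le\phi(Y)\quad\Longrightarrow\quad\operatorname{Hom}^{>0}(X,Y)=0.\tag{2}$$
The name is borrowed from Bridgeland stability. The next proposition plays the role that acyclicity of the Hom-Ext quiver plays in [BRT].

**Proposition 3.1.** *Every pure sequence has a phase function.*

*Proof.* Form a graph on the terms by joining non-orthogonal pairs. If $X$ precedes $Y$ and $\operatorname{Hom}^d(X,Y)\neq0$, give the two directions of this edge the costs
$$c(X,Y)=1-d,\qquad c(Y,X)=d.$$
For all adjacent $U,V$, in either order,
$$c(U,V)+c(V,U)=1,\qquad c(U,V[1])=c(U,V)+1,\qquad c(U[1],V)=c(U,V)-1.$$
In particular, the cost of a cycle does not depend on the placement. We must solve the inequalities $\phi(V)-\phi(U)<c(U,V)$.

It suffices to show that every simple cycle has cost at least $1$. Indeed, after subtracting $1/n$ from each cost, no cycle has negative cost. We can then define $\phi(V)$ as the least modified cost of a walk, possibly empty, ending at $V$.

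We use induction on the length $\ell$ of the cycle, for all pure sequences at once. If $\ell=2$, the cost is $1$.

A chord splits a cycle of cost $c$ into two shorter cycles of total cost $c+1$, so $c\geq1$ by induction. We may therefore assume that the cycle has no chord. Passing to a subsequence, we may also assume that it contains every term.

*The case $\ell=3$.* Write the sequence as $(E,F,Z)$, and shift so that $(E,F)$ and $(F,Z)$ are tight. Let $\operatorname{Hom}^d(E,Z)\ne0$. The two orientations of the cycle have costs $2+d$ and $1-d$.

Consider the mutation triangle $E\to F^r\to G\to E[1]$. If $d\ne0$, the map $\operatorname{Hom}^*(F^r,Z)\to\operatorname{Hom}^*(E,Z)$ is zero for degree reasons. Then $\operatorname{Hom}^0(G,Z)$ and $\operatorname{Hom}^{d+1}(G,Z)$ are both nonzero, and purity gives $d=-1$. Thus $d\in\{0,-1\}$, and both costs are at least $1$.

*The case $\ell\ge4$.* Choose an edge whose ends $E,F$, in this order, are closest together in the sequence. Then $E$ is orthogonal to every term between them. After orthogonal swaps and a shift, $(E,F)$ is a consecutive tight pair. Let $E\to F^r\to G\to E[1]$ be its mutation triangle.

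Let $U,E,F,V$ be consecutive on the cycle. As there is no chord, $U$ is orthogonal to $F$, and $V$ is orthogonal to $E$. So the graded morphisms between $U$ and $G$ are those between $U$ and $E[1]$. Likewise, those between $V$ and $G$ are those between $V$ and $F^r$.

Replacing $E,F$ by $G$ therefore gives a cycle of length $\ell-1$ for the mutated sequence. Since $c(E,F)=1$ and $c(F,E)=0$, we have
$$c(U,G)+c(G,V)=c(U,E)+c(E,F)+c(F,V),$$
$$c(V,G)+c(G,U)=c(V,F)+c(F,E)+c(E,U)-1.$$
In either orientation, the original cycle costs at least as much as the shorter one. ∎

## 4. Boxes lift

We prove (1)⇒(2) of Theorem A. Condition (2) passes to connected subgraphs. It also passes to translates, since $b\Gamma$ lifts at $\mathcal E$ exactly when $\Gamma$ lifts at $\mathcal Eb$. So it suffices to lift a box.

The zeros of $\mathbf k$ divide the positions into blocks, which are mutated independently. Suppose that the staircase of each block has been lifted. Only finitely many objects occur, so shifting each block far enough above the preceding ones kills all $\operatorname{Hom}^{>0}$ between blocks. By Lemma 2.1, this lifts the box. We may thus assume that all $k_i\ge1$.

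### Stages

Write $\mathcal E=(C_0,A_1,\dots,A_{n-1})$. *Stage $i$* applies $\sigma_i^{k_i}$. Its objects are
$$H_0=C_{i-1},\qquad H_1=A_i,\qquad H_{t+1}=R_{H_t}H_{t-1}\quad(1\le t\le k_i).$$
Put $B_i=H_{k_i}$ and $C_i=H_{k_i+1}$. The sequences visited during stage $i$ are
$$(B_1,\dots,B_{i-1},H_t,H_{t+1},A_{i+1},\dots,A_{n-1}),\qquad 0\le t\le k_i.\tag{3}$$
Denote the last of them by $\mathcal E_i$. If $(C_{i-1},A_i)$ is tight, then so is each $(H_t,H_{t+1})$, and the mutation triangles have the form
$$H_{t-1}\to H_t^{\,r_t}\to H_{t+1}\to H_{t-1}[1].\tag{4}$$

**Lemma 4.1.** *A placement realizes the staircase provided that*

- (i) *every pair $(C_{i-1},A_i)$ is tight;*
- (ii) *$\operatorname{Hom}^{>0}(B_l,A_j)=0$ for all $l<j$.*

*Proof.* The class of objects $X$ with $\operatorname{Hom}^{>0}(B_l,X)=0$ is closed under extensions and $[1]$. It contains $C_l$ by (i), and all $A_j$ with $j>l$ by (ii). By (4), it contains every object of every stage after $l$.

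Dually, the class of $X$ with $\operatorname{Hom}^{>0}(X,A_j)=0$ is closed under extensions and $[-1]$. It contains $C_{j-1}$ and all $B_l$ with $l<j$. Reading (4) backwards, it contains every object of every stage before $j$.

Together with tightness of $(H_t,H_{t+1})$, this shows that each sequence (3) is silting. Now apply Lemma 2.1. ∎

There are three kinds of stage, and the kind does not depend on the placement.

- Stage $i$ is *active* if $C_{i-1}$ and $A_i$ are not orthogonal.
- It is *idle* if they are orthogonal and $k_i=2h_i-1$ is odd. Then $B_i=A_i[h_i-1]$ and $C_i=C_{i-1}[h_i]$.
- It is a *break* if they are orthogonal and $k_i$ is even. Then $B_i=C_{i-1}[k_i/2]$ and $C_i=A_i[k_i/2]$.

### The placement when there are no breaks

Fix the shift of $C_0$. Condition (i) determines the shift of $A_i$ at each active stage. It therefore determines every $C_i$ and every active $B_i$. None of these objects depends on the shifts of the idle $A_i$.

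By Proposition 3.1, choose a phase function $\phi_j$ on each $\mathcal E_j$. It is defined on all shifts of the terms, so it can be chosen before the placement is. No compatibility between different $\phi_j$ is needed. Put
$$s_j=\sum_{l\le j,\ l\text{ idle}}h_l,\qquad \bar B_j=B_j[-s_j],\qquad\bar C_j=C_j[-s_j].$$
Place the idle terms $A_l$, in increasing order of $l$, by the following rules.

- (α) Suppose that $\operatorname{Hom}^*(B_p,A_l)\ne0$ for some $p<l$. Take the lowest shift of $A_l$ such that $\operatorname{Hom}^{>0}(B_p,A_l)=0$ for all $p<l$. Then $\operatorname{Hom}(B_p,A_l)\ne0$ for some $p<l$.
- (β) Otherwise, take any shift low enough that $\phi_j(\bar B_l)\le\phi_j(\bar C_j)$ for all $j\ge l$.

Condition (ii) now holds whenever $j$ is idle. To treat active stages, we prove that
$$\phi_j(\bar B_l)\le\phi_j(\bar C_j)\qquad\text{for all }l\le j.\tag{5}$$

Fix $j$. At an idle stage $p$ we have $\bar C_{p-1}=\bar C_p$. At an active stage $p$, the triangles (4) express $\bar C_{p-1}$ as an iterated extension of nonpositive shifts of $\bar B_p$ and $\bar C_p$. Hence $\bar C_l$ is an iterated extension of nonpositive shifts of $\bar C_j$ and of the active $\bar B_p$ with $l<p\le j$.

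If $l$ is active, then $\operatorname{Hom}(\bar B_l,\bar C_l)\ne0$. So $\bar B_l$ has a nonzero map to one of these shifts. Thus $\phi_j(\bar B_l)<\phi_j(\bar C_j)$, or $\phi_j(\bar B_l)<\phi_j(\bar B_p)$ for some active $p$ with $l<p\leq j$. Descending induction proves (5) for all active $l$.

For idle $l$ we use ascending induction. In case (β), the inequality holds by construction. In case (α), choose $p<l$ with $\operatorname{Hom}(B_p,A_l)\neq0$. Since $A_l$ is a shift of the term $B_l$ of $\mathcal E_j$, we get
$$\phi_j(\bar B_l)=\phi_j(A_l)-1-s_{l-1}<\phi_j(B_p)-s_{l-1}\le\phi_j(\bar B_p)\le\phi_j(\bar C_j).$$
This proves (5).

Now suppose that stage $j+1$ is active, and let $l\le j$. We have $s_l\le s_j$ and $\operatorname{Hom}(C_j,A_{j+1})\ne0$, so
$$\phi_j(B_l)\le\phi_j(C_j)<\phi_j(A_{j+1}).$$
By (2), $\operatorname{Hom}^{>0}(B_l,A_{j+1})=0$. Thus (ii) holds, and the staircase lifts.

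### Breaks

Cut $\mathcal E$ immediately before $A_i$ at every break $i$. Apply the construction above to each piece, using $C_i=A_i[k_i/2]$ as the first term of the piece that begins with $A_i$. Condition (i) then holds everywhere, since it is automatic at a break.

Each piece can still be shifted as a whole. At a break, $B_i=C_{i-1}[k_i/2]$ moves with the preceding piece. So in every instance of (ii) that is not yet established, $B_l$ moves with an earlier piece than $A_j$. Shifting each piece far enough above the preceding ones gives (ii). ∎

## 5. Proof of Theorem B

For a module $M$, say that $M[d]$ has *degree* $d$. A nonzero map between indecomposables of $D^b(\Lambda)$ raises the degree by $0$ or $1$.

By [BRT, Theorem 1.4], the following quiver on the terms of a full exceptional sequence of modules is acyclic: draw $M\to N$ if $\operatorname{Hom}(M,N)\ne0$ or $\operatorname{Ext}^1(N,M)\ne0$. Values in $[0,1)$ that increase strictly along these arrows define a phase function. So we may choose every $\phi_j$ with $\lfloor\phi_j\rfloor$ equal to the degree.

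There are no breaks. Run the construction of §4 with $C_0$ in degree $0$. Each $\bar C_j$ is reached from $C_0$ by a chain of nonzero maps between indecomposables, so its degree is nonnegative. In case (β) we may therefore put $A_l$ in degree $0$, because $\bar B_l=A_l[-1-s_{l-1}]$ then has negative degree. With these choices, all objects of all stages have nonnegative degree.

For the upper bound, let
$$\mathcal W_i=\{M\in\operatorname{mod}\Lambda:\operatorname{Hom}^*(A_j,M)=0\text{ for all }j>i\}.$$
This is an exact, extension-closed abelian subcategory, equivalent to the module category of a hereditary algebra with $i+1$ simples [CB, R]. All objects of the stages up to $i$ are shifts of modules in $\mathcal W_i$.

Let $\mathcal U_i(q)$ be the class of objects $X$ with $\operatorname{Hom}^{>q}(X,\mathcal W_i)=0$. It is closed under extensions. For $0\neq M\in\mathcal W_i$, it contains $M[d]$ exactly when $d<q$, or $d=q$ and $M$ is projective in $\mathcal W_i$.

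Put $m_i=\sum_{l\le i}(k_l+1)/2$. We claim that all objects of the stages up to $i$ lie in $\mathcal U_i(m_i)$. For $i=0$ the only object is $C_0$, which is projective in $\mathcal W_0=\operatorname{add}C_0$.

Let $i>0$ and $q=m_{i-1}$. Objects of earlier stages have degree at most $q<m_i$, so only the objects $H_t$ of stage $i$ need checking. Let $A$ be the module of which $A_i$ is a shift.

*We show that $H_1\in\mathcal U_i(q+1)$.* The object $H_1=A_i$ has degree $0$ or receives a nonzero map from an earlier object. So its degree is at most $q+1$. If equality holds, then $\operatorname{Ext}^1(P,A)\ne0$ for some projective $P$ of $\mathcal W_{i-1}$.

If $A$ were not projective in $\mathcal W_i$, the indecomposable projectives of $\mathcal W_{i-1}$ would be the summands of the Bongartz complement of $A$ [BRT, Lemma 4.2]. This would give $\operatorname{Ext}^1(P,A)=0$. Hence $A$ is projective in $\mathcal W_i$, as required.

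*We show that $H_2\in\mathcal U_i(q+1)$.* For $N\in\mathcal W_i$, let $N'$ be the cone of the minimal right $\operatorname{thick}(A)$-approximation $A^a\oplus A[-1]^b\to N$. Then $N'=N_0\oplus N_1[1]$ with $N_0,N_1\in\mathcal W_{i-1}$. Since $\operatorname{Hom}^*(H_2,A)=0=\operatorname{Hom}^*(A,N')$, we have
$$\operatorname{Hom}^d(H_2,N)\cong\operatorname{Hom}^d(H_2,N')\cong\operatorname{Hom}^d(H_0[1],N').$$
This vanishes for $d>q+1$, because $H_0\in\mathcal U_{i-1}(q)$.

The triangles (4) now give $H_t\in\mathcal U_i(q+\lceil t/2\rceil)$ for $1\le t\le k_i+1$. This proves the claim. Taking $i=n-1$ shows that all objects lie in $\mathcal S_m$.

If $\Lambda$ is semisimple, then $C_{n-1}=C_0[m]$ for every placement. So $m$ cannot be lowered. ∎

## 6. Only boxes lift

The implication (2)⇒(3) of Theorem A follows from §2. We prove (3)⇒(1). Call a pattern *good* if it satisfies (3).

### An obstruction

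The following example extends [BRT, §3.2]. Take the path algebra whose category of indecomposable projectives is freely generated by the arrows
$$X\to Y\to Z_0\rightrightarrows Z_1,\qquad X\to Z_0.$$
Put $Z_{t+1}=R_{Z_t}Z_{t-1}$ for $t\geq1$.

**Lemma 6.1.** *For all $t\ge0$, we have $\operatorname{Hom}^1(R_YX,Z_t)\ne0$.*

*Proof.* The object $R_YX$ is the module $Y/X$. Each pair $(Z_t,Z_{t+1})$ is tight with two-dimensional Hom space. Hence
$$[Z_t]=[Z_0]+t([Z_1]-[Z_0]).$$
This is a positive dimension vector, so $Z_t$ has even degree. Since $\operatorname{Hom}(Z_{t-1},Z_t)\ne0$, induction shows that $Z_t$ is a module.

Counting paths gives the Euler forms $\chi(Y/X,Z_0)=1-2$ and $\chi(Y/X,Z_1)=2-4$. Therefore $\chi(Y/X,Z_t)=-(t+1)<0$. ∎

For $t=0$ we omit the vertex $Z_1$, and the conclusion still holds. By adding isolated vertices, we can put $(X,Y,Z_0)$ or $(X,Y,Z_0,Z_1)$ in any prescribed consecutive positions of a full exceptional sequence of length $n$. A placement making their consecutive pairs tight shifts all of these objects equally.

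### The induction

Say that $\Gamma\subseteq\Box(\mathbf k)$ *spans* the box if, for every $i$ and every $0\le t<k_i$, some arrow of $\Gamma$ raises $c_i$ from $t$ to $t+1$. For a fixed sequence $\mathcal F$, the pair mutated along such an arrow depends only on $(i,t)$, because different staircases act on disjoint blocks. Consequently:

> If $\mathcal F$ realizes a spanning pattern, then the pair at either end of every arrow of the box is tight.

Goodness passes to connected subgraphs and to translates. It is also preserved by the automorphism $\theta:\sigma_i\mapsto\sigma_{n-i}^{-1}$, which reverses the arrows of the Cayley graph. Indeed, let $D$ be the $\Bbbk$-duality and put $\mathcal F^\vee=(DF_n,\dots,DF_1)$, a sequence over the opposite quiver. Then $(\mathcal Fb)^\vee=\mathcal F^\vee\theta(b)$, and the conditions of Lemma 2.1 are self-dual. Moreover, $\theta$ takes a box to a translate of a box and preserves spanning.

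We show by induction on the number of arrows that every good pattern spans a translate of a box. A single vertex spans a translate of $\Box(\mathbf 0)$.

Otherwise, write $\Gamma$ as the union of a connected subgraph $\Gamma'$ and one further arrow $e$ meeting it. Using induction, $\theta$ and a translation, we may assume that $\Gamma'$ spans $\Box(\mathbf k)$ and that
$$e:v\to v\sigma_j,\qquad v=\sigma^{\mathbf c}\in\Gamma'.$$
Coordinates with index $0$ or $n$ are taken to be zero.

*Case 1: $c_j=k_j$ and $k_{j+1}>0$.* Put $t=c_{j+2}$. Let $y$ be the vertex of the box obtained from $v$ by setting all coordinates of index at least $j+2$ to zero. Then $y$ is an endpoint of a $\sigma_{j+1}$-arrow of the box. If $t>0$, it is also the source of a $\sigma_{j+2}$-arrow.

Choose $\mathcal E$ so that $\mathcal Ey$ has $X,Y,Z_0$ in positions $j,j+1,j+2$, followed by $Z_1$ if $t>0$. Suppose that a placement $\mathcal F$ of $\mathcal E$ realizes $\Gamma$.

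In $\mathcal Fy$, the placed pair $(Y,Z_0)$ is tight, and so is $(Z_0,Z_1)$ if $t>0$. The terms in positions $j,j+1$ are the same at $y$ and at $v$, so the arrow $e$ forces $(X,Y)$ to be tight too. Thus these objects are all shifted equally.

Up to that common shift, $\mathcal Fv\sigma_j$ contains both $R_YX$ and $Z_t$. By Lemma 6.1 it is not silting. So Case 1 cannot occur.

*Case 2: $c_{j-1}<k_{j-1}$.* Choose an arrow $x\to x\sigma_{j-1}$ of $\Gamma'$ that raises coordinate $j-1$ from $c_{j-1}$ to $c_{j-1}+1$.

At both $x$ and $v$, coordinate $j$ is zero. Coordinate $j+1$ is zero too. For $k_j>0$ this follows from the definition of a box. For $k_j=0$ we have $k_{j+1}=0$, since Case 1 is excluded.

If $c_{j-1}=0$, position $j$ is untouched at both vertices. If $c_{j-1}>0$, the two vertices agree on the whole staircase containing $\sigma_{j-1}$. In either case, for every $\mathcal F$, the sequences $\mathcal Fx$ and $\mathcal Fv$ agree in positions $j$ and $j+1$.

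Choose $\mathcal E$ so that $\mathcal Ex$ has $X,Y,Z_0$ in positions $j-1,j,j+1$. In a realization $\mathcal F$ of $\Gamma$, the chosen arrow makes $(X,Y)$ tight, and $e$ makes $(Y,Z_0)$ tight. Then $\mathcal Fx\sigma_{j-1}$ is not silting, by Lemma 6.1 with $t=0$. So Case 2 cannot occur either.

We conclude that $c_{j-1}=k_{j-1}$. If $c_j<k_j$, then $e$ is already an arrow of $\Box(\mathbf k)$, and $\Gamma$ spans this box. If $c_j=k_j$, then $k_{j+1}=0$, and $\Gamma$ spans the box obtained by increasing $k_j$ by one. This completes the proof of Theorem A. ∎

## 7. Proof of Theorem C

Theorem A gives (1)⇒(2), and (2)⇒(3) is immediate.

**(3)⇒(1).** Take two terms of a sequence in the orbit and bring them to the first two positions. By Lemma 2.1, some placement of this pair is tight. So its graded Hom space lies in at most one degree.

**(1)⇒(4).** Let $\Sigma$ be the set of silting objects described in (4).

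We first show that $\Sigma$ is connected. Any two silting placements of one sequence are connected [AI, Proposition 3.7]. Indeed, shifting a final segment by $[1]$, one term at a time from the right, is a series of irreducible mutations with zero approximations. Any two placements can be made equal by applying such operations to both. Every single braid move lifts by Theorem A, so $\Sigma$ is connected.

We next show that $\Sigma$ is closed under left mutation. Closure under right mutation follows by passing to $\mathcal T^{\mathrm{op}}$.

Let $X$ be a term of a silting placement, and let $M$ be the sum of the other terms. We construct successive placements $(\mathcal L,X',\mathcal R)$ of sequences in the orbit. In each of them, the terms of $\mathcal L$ and $\mathcal R$ are the summands of $M$, and there is a triangle
$$X'\to X\to N\to X'[1],\qquad N\in\operatorname{add}M.\tag{6}$$
This triangle implies $\operatorname{Hom}^{>0}(X',M)=0$. We start with $X'=X$ and $N=0$.

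Call a term $A$ of $\mathcal R$ *initial* if it is orthogonal to all earlier terms of $\mathcal R$. Suppose that $(X',A)$ is tight for some initial $A$. Swap $A$ to the front of $\mathcal R$. Then replace $(X',A)$ by $(A,X'')$, where $X''=(R_AX')[-1]$.

There is a triangle $X''\to X'\to A^r\to X''[1]$. By the octahedral axiom, the cone of $X''\to X$ is an extension of $N$ by $A^r$. This extension splits, since $\operatorname{Hom}^1(M,M)=0$. So (6) is preserved, and $\mathcal R$ has become shorter.

Continue until no such $A$ remains, and take a phase function $\phi$ on the resulting sequence. Every initial $A$ now has $\operatorname{Hom}^d(X',A)\ne0$ for some $d<0$. Hence
$$\phi(A)>\phi(X')+1.$$
A non-initial $A$ receives a nonzero map of degree at most $0$ from an earlier term $A'$ of $\mathcal R$, so $\phi(A)>\phi(A')$. By induction, the displayed inequality holds for every $A$ in $\mathcal R$.

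By (2), applied to $X'[1]$, we get $\operatorname{Hom}(X',A)=0$ for all $A$ in $\mathcal R$. The same holds for $A$ in $\mathcal L$, since the sequence is exceptional. Thus $X\to N$ is a left $\operatorname{add}M$-approximation. It is minimal, because its cone $X'[1]$ has no nonzero summand in $\operatorname{add}M$. So the left mutation at $X$ is $M\oplus X'[1]$, which lies in $\Sigma$.

**(4)⇒(1).** Suppose that some pair $(X,Y)$ in the orbit has morphisms in two degrees. Bring it to the first two positions. Shift $Y$ so that the top degree of $\operatorname{Hom}^*(X,Y)$ is $0$, and choose $d<0$ with $\operatorname{Hom}^d(X,Y)\neq0$. Shift the remaining terms so far up that the sequence is silting and $\operatorname{Hom}(X,-)$ vanishes on them.

The exchange triangle at $X$ is then $X\to Y^r\to X^*\to X[1]$ with $r>0$. It gives
$$\operatorname{Hom}(Y,X^*)\ne0,\qquad\operatorname{Hom}^{d+1}(X^*,Y)\ne0.$$
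So $Y$ and $X^*$ cannot be distinct terms of an exceptional sequence. This contradicts (4). ∎

## 8. Proof of Theorem D

Let $K$ be the canonical class of $S$, and let $\iota:C\hookrightarrow S$ be a smooth elliptic curve in $|-K|$. Restriction to such a curve is a technique used for sheaves in [KO]. We apply it to a basic silting complex $T$.

**Step 1: restriction.** Let $X,Y\in\operatorname{add}T$. By Serre duality,
$$\operatorname{Hom}^d(X,Y\otimes\omega_S)\cong\operatorname{Hom}^{2-d}(Y,X)^*=0\qquad(d\le1).$$
Write $\iota^*$ for derived restriction. The triangle $Y\otimes\omega_S\to Y\to\iota_*\iota^*Y\to$ shows that $\iota^*$ induces isomorphisms
$$\operatorname{Hom}^d_S(X,Y)\cong\operatorname{Hom}^d_C(\iota^*X,\iota^*Y)\qquad(d\le0).\tag{7}$$
In particular, $\iota^*$ is fully faithful on $\operatorname{add}T$. The indecomposable summands of $T$ therefore restrict to pairwise non-isomorphic indecomposables of $D^b(\operatorname{coh}C)$. These are shifts of sheaves.

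We use Atiyah's classification in the following form [At, BB]. Every indecomposable coherent sheaf on $C$ is semistable. For each slope $\mu\in\mathbb Q\cup\{\infty\}$, the semistable sheaves of slope $\mu$ form a category equivalent to that of finite-length sheaves on $C$.

Thus every indecomposable sheaf is the unique indecomposable $F_l$ built from $l$ copies of some stable sheaf $F$. Moreover,
$$\dim\operatorname{Hom}(F_l,F_{l'})=\min(l,l'),$$
and $\operatorname{Hom}(F_l,F'_{l'})=0$ if $\mu(F)\ge\mu(F')$ and $F\not\cong F'$.

**Step 2: ordering the summands.** For each indecomposable summand $X$ of $T$, write $\iota^*X=F_l[t]$. Group the summands by the pair $(t,F)$. Order the groups lexicographically by $(t,\mu(F))$, breaking ties arbitrarily.

By (7) and $\operatorname{Hom}^{>0}(T,T)=0$, there are no nonzero graded morphisms from a later group to an earlier one. Consider one group $X_1,\dots,X_p$, with lengths $l_1<\dots<l_p$. For the same reasons, $\operatorname{Hom}^*(X_a,X_b)$ is concentrated in degree $0$ and has dimension $\min(l_a,l_b)$.

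The indecomposable summands of a silting object form a basis of the Grothendieck group [AI, Theorem 2.27]. The Euler form of $S$ is unimodular, because $S$ has a full exceptional sequence [KO]. Its matrix in our basis is block triangular, and the block of the group above has determinant
$$\det\big(\min(l_a,l_b)\big)=l_1(l_2-l_1)\cdots(l_p-l_{p-1}).$$
Hence $l_a=a$ in every group.

**Step 3: each group has one element.** Suppose that $p\ge2$, and put $v=[X_2]-2[X_1]$. Then
$$\chi(v,v)=2-2-2+4=2,\qquad \iota^*v=0\in K_0(C).$$
So $v$ has rank zero, and $D=c_1(v)$ satisfies $\mathcal O_S(D)|_C\cong\mathcal O_C$. In particular, $D\cdot K=0$. For a class of rank zero, Riemann–Roch gives $\chi(v,v)=-D^2$. Thus $D^2=-2$.

Since $-K$ is ample, none of $D$, $-D$ and $K+D$ is effective. Hence $h^0(K+D)=0$ and $h^2(K+D)=h^0(-D)=0$. Also
$$\chi(\mathcal O_S(K+D))=1+\tfrac12(K+D)\cdot D=0,$$
so $h^1(K+D)=0$. The exact sequence
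$$0\to\mathcal O_S(K+D)\to\mathcal O_S(D)\to\mathcal O_C\to0$$
now gives $h^0(D)=1$, a contradiction.

Each group therefore consists of one object, with $l=1$. By Step 2, the summands of $T$ form an exceptional sequence. It is full because $T$ is silting.

**Step 4: connectedness.** The braid group acts transitively on full exceptional sequences on $S$, up to shifts of their terms [KO, Theorem 7.7]. These sequences are pure. By Theorem C, their silting placements form one component of the silting graph. By Step 3, this component contains every basic silting object. ∎
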